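\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mr}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Thin obstacle problem for the $p(x)$-Laplacian]{A short proof of $C^{1,\alpha}$-regularity in the thin obstacle problem for the $p(x)$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Byun, Lee, Oh and Park showed that minimizers of the $p(x)$-energy with a thin obstacle have a H\"older continuous gradient when the exponent is H\"older continuous. We give a short proof of their theorem based on the maximum principle. The only nonlinear estimates it uses are interior estimates for equations without an obstacle. In particular, the case of a constant exponent is proved rather than assumed.
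\end{abstract}

\maketitle

\section{\bf Introduction}
\label{sec1}

Let $n\geq 2$, $B_1^+=B_1\cap\{x_n>0\}$ and $T_1=B_1\cap\{x_n=0\}$. Given $g\in W^{1,p(\cdot)}(B_1^+)$, the \emph{thin obstacle problem for the $p(x)$-Laplacian} asks for a minimizer $u$ of
\begin{equation}\label{functional}
\mathcal{F}_{p(\cdot)}(v):=\int_{B_1^+}\frac{1}{p(x)}|Dv|^{p(x)}\,dx
\end{equation}
in the class
\begin{equation}\label{class}
\mathcal{A}=\left\{v\in W^{1,p(\cdot)}(B_1^+): v=g \text{ on } (\partial B_1)^+,\ v\geq 0 \text{ on } T_1\right\}.
\end{equation}
Throughout, the exponent satisfies
\begin{equation}\label{exponent}
1<\gamma_1\leq p(x)\leq\gamma_2<\infty,\qquad |p(x)-p(y)|\leq [p]_\beta|x-y|^\beta
\end{equation}
for all $x,y\in\overline{B_1^+}$ and some $\beta>0$.

When $p\equiv2$ this is the Signorini problem. Its solutions are $C^{1,\alpha}$ by Caffarelli \cite{Caf79}, and $C^{1,1/2}$ by Athanasopoulos and Caffarelli \cite{AC}. Andersson and Mikayelyan \cite{AMik} obtained $C^{1,\alpha}$-regularity for every constant $p\in(1,\infty)$ by De Giorgi's techniques, and their approach was recently carried over to Orlicz growth in \cite{BCS}. Under \eqref{exponent}, Byun, Lee, Oh and Park \cite{BLOP} proved that $u\in C^{1,\alpha}(B^+_{1/2})$ with $\alpha=\alpha(n,\beta,\gamma_1,\gamma_2)$. They first derive higher integrability from Gehring's lemma. They then freeze the exponent and transfer the estimates of \cite{AMik} to $u$ through a Morrey and a Campanato iteration.

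Our purpose is to prove the theorem of \cite{BLOP}, stated as Theorem \ref{main} below, by a shorter route. Like \cite{BLOP}, we take for granted the interior regularity theory of equations with $p(x)$-growth and no obstacle. Apart from this we need only classical linear theory. We use no earlier result on obstacle problems, and we perform no De Giorgi, Moser or Gehring iteration. Since $\alpha$ is obtained by compactness, it is not explicit. The reverse H\"older inequality of \cite{BLOP} is not needed, and we do not reprove it.

The argument runs as follows. Two comparison functions and Harnack's inequality show that $u$ is locally Lipschitz (Theorem \ref{lipschitz}). The central observation is that a global Lipschitz solution with constant exponent which vanishes at the origin must be a wedge $-b|x_n|$ (Lemma \ref{liouville}). Indeed, suppose that a tangential derivative has a positive supremum. After rescaling by the distance to the contact set, this supremum is attained at a point where the equation holds and does not degenerate. The strong maximum principle makes the derivative a positive constant, and this violates the constraint. Next, a barrier shows that a solution close to a wedge with $b>0$ has no free boundary near the origin (Lemma \ref{barrier}). Together, these two facts force the supremum of $|Du|$ to decay geometrically at free boundary points.

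Several ingredients have precedents. The closest is the work of Di Fazio and Spadaro \cite{DFS} on nondegenerate operators with $C^1$ coefficients. Building on \cite{FRS,FS}, they show that blow-ups are wedges and exclude proper wedges at free boundary points by a barrier. They deduce the first fact from Frehse's theorem \cite{Fre} on the continuity of tangential derivatives, and they use De Giorgi classes to pass from $C^1$ to $C^{1,\alpha}$. We need neither of these steps. On the other hand, their quadratic barriers are unavailable for H\"older coefficients, so ours comes from the implicit function theorem. Rescaling along a sequence that extremizes a derivative is the device in Caffarelli's proof of the convexity of global solutions to the classical obstacle problem; see \cite{Caf98,PSU}. Compactness and a Liouville theorem were applied to linear thin obstacle problems with H\"older coefficients in \cite{RS}. The Lipschitz estimate adapts a standard argument, see \cite{Caf98,FR,BCS}, and a lower barrier obtained by odd reflection already appears in \cite{BLOP}.

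Section \ref{sec2} fixes notation and lists the results that we quote. Section \ref{sec3} contains the Lipschitz estimate, and Section \ref{sec4} the proof of the main theorem.

\section{\bf Preliminaries}
\label{sec2}

The following conventions are used throughout.
\begin{enumerate}
\item We write $x=(x',x_n)$ and $T=\{x_n=0\}$. The open ball with center $y$ and radius $r$ is $B_r(y)$, and $B_r^+(y)=B_r(y)\cap\{x_n>0\}$. Also $B_r=B_r(0)$, $T_r=B_r\cap T$ and $(\partial B_r)^+=\partial B_r\cap\{x_n>0\}$.
\item The words \emph{even}, \emph{odd} and \emph{symmetric} refer to the reflection in $T$. We set $v_\pm=\max\{\pm v,0\}$, and $[\,\cdot\,]_\beta$ is the $C^{0,\beta}$-seminorm.
\item Replacing $\beta$ by $\min\{\beta,\frac12\}$, we assume that $\beta<1$. We extend $p$ evenly to $\overline{B_1}$, and then to $\mr^n$ by composing with the nearest point projection onto $\overline{B_1}$. This preserves \eqref{exponent}. The minimizer $u$ is extended evenly to $B_1$.
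\end{enumerate}
The letter $c$ denotes constants that depend only on $n,\beta,\gamma_1,\gamma_2$.

\subsection{Function spaces and operators}

Let $\Omega\subset\mr^n$ be open and let $q:\mr^n\to[\gamma_1,\gamma_2]$ be H\"older continuous. The space $W^{1,q(\cdot)}(\Omega)$ consists of the weakly differentiable functions $v$ with $\int_\Omega(|v|^{q(x)}+|Dv|^{q(x)})\,dx<\infty$, and $W_0^{1,q(\cdot)}(\Omega)$ is the closure of $C_0^\infty(\Omega)$ in it. On a bounded Lipschitz domain the latter is the subspace of functions with zero trace; see \cite{DHHR}.

The $p(x)$-Laplacian $\Delta_{p(\cdot)}v=\dv(|Dv|^{p(x)-2}Dv)$ is not homogeneous, so we work with the larger family of operators
\[
Lv=\dv A(x,Dv),\qquad A(x,\xi)=a(x)|\xi|^{q(x)-2}\xi,
\]
where $a:\mr^n\to(0,\infty)$, $q:\mr^n\to[\gamma_1,\gamma_2]$ and
\[
\omega(L):=[q]_\beta+[\log a]_\beta<\infty .
\]
A function $v\in W^{1,q(\cdot)}_{\rm loc}(\Omega)$ is a supersolution, written $Lv\leq0$, if $\int A(x,Dv)\cdot D\varphi\,dx\geq0$ for all $0\leq\varphi\in C_0^\infty(\Omega)$. It is a solution if equality always holds. Multiplying $a$ by a positive constant affects neither these notions nor $\omega(L)$. For $z\in\mr^n$ and $r,\lambda>0$, the rescaling
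\begin{equation}\label{rescaling}
\widehat v(y)=\frac{v(z+ry)}{\lambda r}
\end{equation}
turns (super)solutions for $L$ into (super)solutions for the operator $\widehat L$ with $\widehat q(y)=q(z+ry)$ and $\widehat a(y)=a(z+ry)\lambda^{\widehat q(y)}$. Thus
\begin{equation}\label{omega}
\omega(\widehat L)\leq r^\beta(1+|\log\lambda|)\,\omega(L).
\end{equation}

On a bounded Lipschitz domain, the Dirichlet problem for $L$ with data in $W^{1,q(\cdot)}$ has a unique solution by the direct method. We also have the \emph{comparison principle}: if $v_1,v_2\in W^{1,q(\cdot)}(\Omega)$, $Lv_1=0$, $Lv_2\leq0$ and $v_1\leq v_2$ on $\partial\Omega$, then $v_1\leq v_2$ in $\Omega$. To see this, test with $(v_1-v_2)_+$ and use the strict monotonicity of $A(x,\cdot)$.

\subsection{Auxiliary lemmas}

We quote three results, none of which involves an obstacle. The first is the interior gradient estimate, which goes back to \cite{CM,AMin}. We use the form given by Fan.

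\begin{lemma}\label{interior}
\cite[Theorem 1.1]{Fan}
Suppose that $\omega(L)\leq1$, and that $Lv=0$ and $|v|\leq M$ in $B_1(x)$. Then $\|v\|_{C^{1,\theta}(B_{1/2}(x))}\leq C$, where $\theta\in(0,1)$ and $C$ depend only on $n,\beta,\gamma_1,\gamma_2$ and $M$.
\end{lemma}

The structure conditions of \cite{Fan} hold with uniform constants. Indeed, after normalizing $a(x)=1$ we have $|\log a|\leq 1$ in $B_1(x)$, and for $y,z\in B_1(x)$,
\[
|A(y,\xi)-A(z,\xi)|\leq c|y-z|^\beta\bigl(1+\bigl|\log|\xi|\bigr|\bigr)\bigl(|\xi|^{q(y)-1}+|\xi|^{q(z)-1}\bigr).
\]
From now on, $\theta$ is the exponent corresponding to $M=1$. By rescaling, every locally bounded solution is of class $C^1$.

\begin{lemma}\label{harnack}
\cite[Section 2]{Wol}
Solutions of $\Delta_{p(\cdot)}h=0$ are locally bounded. If $h$ is a solution in $B_{5r}(z)\subset B_1$ and $0\leq h\leq M$, then
\[
\sup_{B_r(z)}h\leq C\Bigl(\inf_{B_r(z)}h+r\Bigr),
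\]
where $C$ depends only on $n$, $p(\cdot)$ and $M$.
\end{lemma}

\begin{lemma}\label{schauder}
\cite[Theorems 8.33 and 8.34]{GT}
Let $\Omega$ be a smooth bounded domain, let $A_0$ be a constant positive definite matrix, and put $X=\{\psi\in C^{1,\beta}(\overline\Omega):\psi=0\text{ on }\partial\Omega\}$. For each $F\in C^{0,\beta}(\overline\Omega;\mr^n)$ there is a unique $\psi=\Pi F\in X$ with $\dv(A_0D\psi)=\dv F$. The linear map $\Pi:C^{0,\beta}(\overline\Omega;\mr^n)\to X$ is bounded.
\end{lemma}

\section{\bf Boundedness of the gradient}
\label{sec3}

We do not yet know that $u$ is continuous, so we define the contact set by
\[
\Lambda:=\Bigl\{z\in T_1:\essinf_{B_r(z)}u\leq0\ \text{ for all } 0<r<1-|z|\Bigr\}.
\]
It is relatively closed in $B_1$.

\begin{lemma}\label{inequality}
If $\varphi\in W_0^{1,p(\cdot)}(B_1)$ and $u+\varphi\geq0$ on $T_1$, then
\begin{equation}\label{VI}
\int_{B_1}|Du|^{p(x)-2}Du\cdot D\varphi\,dx\geq0.
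\end{equation}
In particular, $\Delta_{p(\cdot)}u\leq0$ in $B_1$ and $\Delta_{p(\cdot)}u=0$ in $B_1\setminus\Lambda$.
\end{lemma}

\begin{proof}
For $0\leq t\leq1$, the restriction of $u+t\varphi$ to $B_1^+$ lies in $\mathcal A$. Hence the right derivative of its energy at $t=0$ is nonnegative. The same holds with $\varphi(x',-x_n)$ in place of $\varphi$, and adding the two inequalities gives \eqref{VI}.

Every $0\leq\varphi\in C_0^\infty(B_1)$ is allowed in \eqref{VI}, so $u$ is a supersolution. Each point of $B_1\setminus\Lambda$ lies in a ball $B\subset B_1$ which either misses $T$ or satisfies $\essinf_Bu>0$. For $\varphi\in C_0^\infty(B)$ and small $t>0$, both $t\varphi$ and $-t\varphi$ are then allowed, so $u$ is a solution in $B$.
\end{proof}

For a ball $B\subset B_1$, let $h_B$ be the solution of $\Delta_{p(\cdot)}h_B=0$ in $B$ with boundary values $u_+$. By comparison, $h_B\geq0$.

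\begin{lemma}\label{comparison}
We have $u\leq h_B$ in $B$. Moreover, for each $R<1$ there is a constant $K$ such that
\begin{equation}\label{twosided}
-K|x_n|\leq u\leq K\quad\text{a.e. in }B_R.
\end{equation}
\end{lemma}

\begin{proof}
Let $\varphi=-(u-h_B)_+\in W_0^{1,p(\cdot)}(B)$, extended by zero. Since $u+\varphi=\min\{u,h_B\}$ in $B$ and $h_B\geq0$, we may use $\varphi$ in \eqref{VI}. Subtracting the equation for $h_B$, we get
\[
\int_{B\cap\{u>h_B\}}\bigl(|Du|^{p(x)-2}Du-|Dh_B|^{p(x)-2}Dh_B\bigr)\cdot(Du-Dh_B)\,dx\leq0 .
\]
By strict monotonicity, $\varphi=0$, that is, $u\leq h_B$. The choice $B=B_1$ and Lemma \ref{harnack} give the upper bound in \eqref{twosided}.

As $u_-$ has zero trace on $T_1$, the odd function $-\sgn(x_n)u_-$ belongs to $W^{1,p(\cdot)}(B_1)$. Let $w$ be the solution of $\Delta_{p(\cdot)}w=0$ in $B_1$ with these boundary values. It is odd by uniqueness, and of class $C^1$ by Lemmas \ref{interior} and \ref{harnack}. Hence $|w|\leq K|x_n|$ in $B_R$ for some $K$. On all of $\partial B_1^+$ we have $w=-u_-\leq u$, so $w\leq u$ in $B_1^+$ by comparison. Since $u$ is even, the lower bound follows.
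\end{proof}

\begin{theorem}[Lipschitz continuity]\label{lipschitz}
The function $u$ is locally Lipschitz in $B_1$, and $\Lambda=\{x\in T_1:u(x)=0\}$.
\end{theorem}

\begin{proof}
Fix $R<R'<1$, and let $K$ be as in \eqref{twosided} for the ball $B_{R'}$. In this proof, $C$ may depend on $n,u,p(\cdot),R,R'$.

Let $z\in\Lambda$ and $B=B_{5r}(z)\subset B_{R'}$. In $B$ we have $u_+\leq K$ and $u_+\leq u+5Kr$. Since $u+5Kr$ is a supersolution, comparison gives
\[
0\leq h_B\leq K\quad\text{and}\quad h_B\leq u+5Kr\quad\text{in }B.
\]
As $z\in\Lambda$, it follows that $\inf_{B_r(z)}h_B\leq5Kr$. By Lemmas \ref{harnack} and \ref{comparison},
\begin{equation}\label{linear}
-Kr\leq u\leq h_B\leq Cr\quad\text{a.e. in }B_r(z).
\end{equation}

Fix $r_1>0$ with $11r_1\leq R'-R$ and $[p]_\beta r_1^\beta\leq1$. For $x\in B_R\setminus T$, put $d=\min\{\dist(x,\Lambda),r_1\}$. Then $|u|\leq Cd$ in $B_d(x)$. If $d=r_1$ this follows from \eqref{twosided}. Otherwise it follows from \eqref{linear} with $r=2d$ and $z$ a point of $\Lambda$ nearest to $x$. Thus $u(x+dy)/d$ is a solution in $B_1$, bounded by $C$, for an operator with $\omega\leq1$. Lemma \ref{interior} gives $|Du(x)|\leq C$. Since $T$ has measure zero, $u$ is Lipschitz in $B_R$. The description of $\Lambda$ follows from the continuity of $u$.
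\end{proof}

\section{\bf H\"older continuity of the gradient}
\label{sec4}

In this section the coefficients $a$ and $q$ of all operators are even. For a symmetric open set $\Omega$, let $\cS(L,\Omega)$ be the set of even, locally Lipschitz functions $v$ on $\Omega$ such that
\[
v\geq0\ \text{ on }T\cap\Omega,\qquad Lv\leq0\ \text{ in }\Omega,\qquad Lv=0\ \text{ in }\Omega\setminus\Lambda(v),
\]
where $\Lambda(v)=\{x\in T\cap\Omega:v(x)=0\}$. The \emph{free boundary} $\Gamma(v)$ is the boundary of $\Lambda(v)$ relative to $T\cap\Omega$. Such a function is even and of class $C^1$ off $\Lambda(v)$, so
\begin{equation}\label{neumann}
D_nv=0\quad\text{on }(T\cap\Omega)\setminus\Lambda(v).
\end{equation}
Bounds on $Dv$ are understood to hold off $T$. The rescaling \eqref{rescaling} with $z\in T$ preserves these classes, and Section \ref{sec3} shows that $u\in\cS(\Delta_{p(\cdot)},B_1)$.

We begin with two consequences of the interior estimate.

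\begin{lemma}\label{away}
Let $v\in\cS(L,\Omega)$ with $\omega(L)\leq1$. Suppose that $x_n>0$, that $B_1(x)\subset\Omega\setminus\Gamma(v)$, and that $|Dv|\leq1$ in $B_1(x)$. Then
\[
|Dv(y)-Dv(x)|\leq c|y-x|^\theta\quad\text{for all }y\in B^+_{1/2}(x).
\]
\end{lemma}

\begin{proof}
The set $T\cap B_1(x)$ is connected or empty, and it misses $\Gamma(v)$. Hence it is either disjoint from $\Lambda(v)$ or contained in it. Put $\widetilde v=v$ in the first case and $\widetilde v=\sgn(y_n)v$ in the second. Then $\widetilde v$ is $1$-Lipschitz and $L\widetilde v=0$ in $B_1(x)$. Indeed, in the second case, for $\varphi\in C_0^\infty(B_1(x))$,
\[
\int A(y,D\widetilde v)\cdot D\varphi\,dy=\int_{B_1^+(x)}A(y,Dv)\cdot D\bigl(\varphi(y)-\varphi(y',-y_n)\bigr)\,dy=0,
\]
because the last test function vanishes on $\partial B_1^+(x)$. Now apply Lemma \ref{interior} to $\widetilde v-\widetilde v(x)$.
\end{proof}

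\begin{lemma}\label{compactness}
Let $v_k\in\cS(L_k,B_{R_k})$ satisfy $|Dv_k|\leq1$ and $v_k(0)=0$, where $R_k\to\infty$ and $\omega(L_k)\to0$. Along a subsequence, $q_k(0)$ tends to a number $q_0$, and $v_k$ converges locally uniformly to some $V\in\cS(\Delta_{q_0},\mr^n)$.

Moreover, let $G$ be an open set each of whose compact subsets misses $\Lambda(v_k)$ for large $k$. Then $v_k\to V$ in $C^1_{\rm loc}(G)$, and $\Delta_{q_0}V=0$ in $G$.
\end{lemma}

\begin{proof}
Normalize $a_k(0)=1$. Along a subsequence, $a_k\to1$, $q_k\to q_0$ and $v_k\to V$ locally uniformly, where $V$ is even, $1$-Lipschitz and nonnegative on $T$. By Lemma \ref{interior}, the $v_k$ are bounded in $C^{1,\theta}$ on compact subsets of $G$ for large $k$. This gives the last assertion. By locally uniform convergence, we may take $G=\mr^n\setminus\Lambda(V)$. In particular $Dv_k\to DV$ off $T$, and $\Delta_{q_0}V\leq0$ follows by dominated convergence.
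\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}[Global solutions]\label{liouville}
Let $q_0\in[\gamma_1,\gamma_2]$, and let $U\in\cS(\Delta_{q_0},\mr^n)$ satisfy $|DU|\leq1$ and $U(0)=0$. Then $U=-b|x_n|$ for some $b\geq0$.
\end{lemma}

\begin{proof}
Let $e\in T$ be a unit vector, and suppose that $m:=\sup_{\{x_n>0\}}D_eU$ is positive. Choose points $x_k$ in the upper half-space with $D_eU(x_k)\to m$. Let $z_k\in\Lambda(U)$ be nearest to $x_k$, and set
\[
d_k=|x_k-z_k|,\qquad y_k=\frac{x_k-z_k}{d_k},\qquad U_k(y)=\frac{U(z_k+d_ky)}{d_k}.
\]
Then $|y_k|=1$ and $B_1(y_k)\cap\Lambda(U_k)=\emptyset$. Passing to a subsequence, we have $y_k\to y_0$, and $U_k\to V$ as in Lemma \ref{compactness}. The last assertion of that lemma applies to the connected open set $G=B_1(y_0)\cup\{y_n>0\}$. Therefore
\[
\Delta_{q_0}V=0\ \text{ in }G,\qquad D_eV\leq m\ \text{ in }G,\qquad D_eV(y_0)=m.
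\]
Near a point of $G$ where $D_eV=m$, the gradient of $V$ is continuous and does not vanish. There the equation is uniformly elliptic, so $V$ is smooth, and $D_eV$ solves a linear elliptic equation without a zeroth order term. By the strong maximum principle, the set $\{y\in G:D_eV(y)=m\}$ is open. It is also nonempty and relatively closed, so $D_eV\equiv m$ in $G$. By the continuity of $V$ up to $T$,
\[
V(-e)=V(0)-m=-m<0,
\]
which contradicts $V\geq0$ on $T$.

Thus $D_eU\leq0$ for every $e\in T$, and so $U$ depends on $x_n$ alone. The equation in $\{x_n>0\}$ makes $U$ linear there, whence $U=-b|x_n|$ for some $b\in\mr$. Since $U$ is a supersolution across $T$, we have $b\geq0$.
\end{proof}

We now show that solutions close to a proper wedge stick to the obstacle.

\begin{lemma}[Barrier]\label{barrier}
Let $v_k\in\cS(L_k,B_2)$, where $\omega(L_k)\to0$ and $q_k(0)\to q_0$. If $v_k\to-b|x_n|$ uniformly in $B_2$ for some $b>0$, then $v_k=0$ on $T_{1/2}$ for all large $k$.
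\end{lemma}

\begin{proof}
Fix a smooth domain $\Omega$ with $B_1^+\subset\Omega\subset B^+_{3/2}$, so that $\partial\Omega\cap B_1=T_1$. Fix also a smooth function $\zeta\geq0$ with $\zeta=0$ in $B_{1/2}$ and $\zeta=1$ outside $B_1$. Put $\varepsilon_k=\sup_{B_2}\bigl|v_k+b|x_n|\bigr|$. For large $k$ we construct $\phi_k\in C^{1,\beta}(\overline\Omega)$ such that
\begin{equation}\label{phi}
L_k\phi_k=0\ \text{ in }\Omega,\qquad\phi_k=-bx_n+\varepsilon_k\zeta\ \text{ on }\partial\Omega,\qquad D_n\phi_k<0\ \text{ on }\overline\Omega.
\end{equation}

Let $A_0=b^{q_0-2}(I+(q_0-2)e_n\otimes e_n)$ be the derivative of $\xi\mapsto|\xi|^{q_0-2}\xi$ at $-be_n$. With $X$ and $\Pi$ as in Lemma \ref{schauder}, define
\[
\Phi(\psi,\varepsilon,a,q)=\Pi\bigl(a|\xi|^{q-2}\xi\bigr)\in X,\qquad\xi=-be_n+\varepsilon D\zeta+D\psi,
\]
for $(\psi,\varepsilon,a,q)$ near $(0,0,1,q_0)$ in $X\times\mr\times C^{0,\beta}(\overline\Omega)\times C^{0,\beta}(\overline\Omega)$. This map is smooth, because $|\xi|^{q-2}=\exp(\frac{q-2}{2}\log|\xi|^2)$ and $|\xi|^2$ is close to $b^2>0$ in the Banach algebra $C^{0,\beta}(\overline\Omega)$. At $(0,0,1,q_0)$ it vanishes, and its derivative in $\psi$ is the identity $\psi\mapsto\Pi(A_0D\psi)=\psi$. Normalizing $a_k(0)=1$, we have $a_k\to1$ and $q_k\to q_0$ in $C^{0,\beta}(\overline\Omega)$. The implicit function theorem yields $\psi_k\to0$ in $X$ with $\Phi(\psi_k,\varepsilon_k,a_k,q_k)=0$. Since $\Pi F=0$ implies $\dv F=0$, the function $\phi_k=-bx_n+\varepsilon_k\zeta+\psi_k$ satisfies \eqref{phi} for large $k$.

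Suppose that $v_k-\phi_k$ has a positive maximum on $\overline\Omega$. Both functions are solutions in $\Omega$, so by comparison the maximum is attained at some $y\in\partial\Omega$. On $\partial\Omega\setminus B_1$ we have $v_k\leq-bx_n+\varepsilon_k=\phi_k$. Hence $y\in T_1$ and $v_k(y)>\phi_k(y)\geq0$. Now \eqref{neumann} and \eqref{phi} give $D_n(v_k-\phi_k)(y)>0$, which is impossible because $e_n$ points into $\Omega$. Therefore $v_k\leq\phi_k$ on $\overline\Omega$, and $0\leq v_k\leq\phi_k=0$ on $T_{1/2}$.
\end{proof}

Combining the last two lemmas, we obtain decay at the free boundary.

\begin{lemma}[Decay estimate]\label{decay}
There is $\rho=\rho(n,\beta,\gamma_1,\gamma_2)\in(0,\frac12)$ with the following property. If $v\in\cS(L,B_1)$, $\omega(L)\leq1$, $|Dv|\leq1$ and $0\in\Gamma(v)$, then $|Dv|\leq\frac12$ in $B_\rho$.
\end{lemma}

\begin{proof}
Otherwise there are $v_k$ and $L_k$ as in the statement, and points $x_k\in B^+_{1/k}$ with $|Dv_k(x_k)|>\frac12$. For $k\geq4$, let $z_k\in\Gamma(v_k)$ be nearest to $x_k$, and set
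\[
d_k=|x_k-z_k|<\frac1k,\qquad y_k=\frac{x_k-z_k}{d_k},\qquad V_k(y)=\frac{v_k(z_k+d_ky)}{d_k}.
\]
These functions are defined in $B_{1/(2d_k)}$, and their operators satisfy $\omega\leq d_k^\beta\to0$ by \eqref{omega}. By Lemmas \ref{compactness} and \ref{liouville}, a subsequence converges to a wedge $-b|y_n|$ with $b\geq0$. The convergence is locally uniform in $\mr^n$, and in $C^1_{\rm loc}(\{y_n>0\})$.

The ball $B_1(y_k)$ misses $\Gamma(V_k)$, and $|DV_k(y_k)|>\frac12$. By Lemma \ref{away}, there is $t\in(0,\frac12)$, independent of $k$, such that $|DV_k(y_k+te_n)|\geq\frac14$. The points $y_k+te_n$ stay in a compact subset of $\{y_n>0\}$, so $b\geq\frac14$. Lemma \ref{barrier} now shows that $V_k=0$ on $T_{1/2}$ for large $k$. This contradicts $0\in\Gamma(V_k)$.
\end{proof}

It remains to iterate this estimate.

\begin{theorem}[H\"older continuity of the gradient]\label{main}
Assume \eqref{exponent}, and let $u$ minimize \eqref{functional} in the class \eqref{class}. There is $\alpha=\alpha(n,\beta,\gamma_1,\gamma_2)\in(0,1)$ such that $u\in C^{1,\alpha}(\overline{B_R^+})$ for every $R<1$. In particular, $u\in C^{1,\alpha}(B^+_{1/2})$.
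\end{theorem}

\begin{proof}
Put $\alpha=\min\{\theta,\log2/\log(1/\rho)\}$, so that $\rho^\alpha\geq\frac12$. Fix $R<R'<1$. By Theorem \ref{lipschitz}, there is $K\geq1$ with $|Du|\leq K/2$ in $B_{R'}$. Choose $r_0>0$ such that
\[
2r_0\leq R'-R\quad\text{and}\quad r_0^\beta\Bigl(1+\log K+\frac1\beta\Bigr)[p]_\beta\leq1,
\]
and let $\lambda(r)=K(r/r_0)^\alpha$. Since $r^\beta\log(r_0/r)\leq r_0^\beta/\beta$, we have
\begin{equation}\label{small}
r^\beta\bigl(1+|\log\lambda(r)|\bigr)[p]_\beta\leq1\quad\text{for }0<r\leq r_0.
\end{equation}

We claim that, for every $z\in\Gamma(u)\cap B_{R+r_0}$,
\begin{equation}\label{growth}
|Du|\leq\lambda(r)\quad\text{in }B_r(z),\qquad0<r\leq r_0.
\end{equation}
For $\rho r_0\leq r\leq r_0$ this holds because $\lambda(r)\geq K/2$. Suppose that it holds for some $r$. By \eqref{omega} and \eqref{small}, Lemma \ref{decay} applies to $u(z+ry)/(r\lambda(r))$. It gives $|Du|\leq\lambda(r)/2\leq\lambda(\rho r)$ in $B_{\rho r}(z)$, and \eqref{growth} follows by induction.

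For $x\in B_R^+$, let $d(x)=\min\{\dist(x,\Gamma(u)),r_0/2\}>0$, where the distance to the empty set is $\infty$. Writing $d=d(x)$, we have
\begin{equation}\label{local}
|Du|\leq\lambda(2d)\quad\text{in }B_d(x).
\end{equation}
If $d=r_0/2$ this is clear, and otherwise it follows from \eqref{growth} at a free boundary point nearest to $x$.

Now let $x,y\in B_R^+$. Suppose first that $|x-y|<d/2$. By \eqref{omega}, \eqref{small} and \eqref{local}, Lemma \ref{away} applies to the function $u(d\,\cdot)/(d\lambda(2d))$ at the point $x/d$. As $\alpha\leq\theta$, we obtain
\[
|Du(x)-Du(y)|\leq c\lambda(2d)\Bigl(\frac{|x-y|}{d}\Bigr)^\theta\leq cKr_0^{-\alpha}|x-y|^\alpha.
\]
If instead $|x-y|\geq d/2$, then $d(y)\leq d(x)+|x-y|\leq3|x-y|$, and \eqref{local} gives
\[
|Du(x)-Du(y)|\leq\lambda(2d(x))+\lambda(2d(y))\leq cKr_0^{-\alpha}|x-y|^\alpha.
\]
Thus $Du$ is uniformly $\alpha$-H\"older continuous in $B_R^+$, and the theorem follows.
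\end{proof}

\end{document}
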